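\documentclass[acmsmall]{acmart}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rpe}{\widetilde{\mathit{rpe}}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\rand}{\stackrel{\$}{\leftarrow}}

\begin{document}
\title{A Sharp Threshold for Compositional Coupling Proofs of Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relational program logics show that a sampler converges by coupling two of its runs one instruction at a time. We determine the reach of this method on a standard benchmark, the Glauber dynamics for $\lceil\alpha\Delta\rceil$-colorings of $\Delta$-regular graphs of large girth. Let $\alpha_*\approx1.489$ solve $\alpha=2-e^{-1/\alpha}$, and let $\Delta=\lceil\log^2n\rceil$. On almost all such graphs, the relational pre-expectation calculus certifies polynomial mixing when $\alpha>\alpha_*$. When $1<\alpha<\alpha_*$, it gives no useful bound before $\exp(n/\mathrm{polylog}\,n)$ steps, although the chain is known to mix in polynomial time. For large constant degree the lower bound is $e^{\Omega(n)}$. It holds for every Markovian coupling, and persists if the runs advance asynchronously and blocks of $n/\Delta^3$ steps are coupled at once. Hence Molloy's constant $\alpha_*$ is optimal for Markovian couplings, and the non-Markovian couplings used to pass it are necessary. The same technique rules out efficient Markovian couplings for the Sherrington--Kirkpatrick model at every finite temperature.
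\end{abstract}

\maketitle

\section{Introduction}

A Markov chain sampler has converged when its output no longer depends on its input. Convergence is therefore a \emph{relational} property, and it can be proved by a \emph{coupling}: a joint execution of two runs under which they probably end in the same state. Aguirre et al.~\cite{ABHKKM} turn this method into a pre-expectation calculus $\rpe$, which builds the coupling instruction by instruction and returns an upper bound on the Kantorovich distance between the outputs. They observe that the bound can be strict, and that the loss is hard to estimate. This paper asks when the loss matters: which rapidly mixing samplers can be verified in this way, given the best possible couplings and invariants?

\subsubsection*{Approach}
On a program that iterates a Markov chain, $\rpe$ can do no better than the best \emph{Markovian} coupling. To bound all these couplings at once, we compare two rates. An update can \emph{heal} a site at which the runs disagree. It can also \emph{damage} a site at which they agree, because the two runs update that site with different probabilities. We show that if damage exceeds healing at one density of disagreements, then no Markovian coupling crosses that density in subexponential time.

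\paragraph*{Why colorings?}
Sampling $q$-colorings of a graph of degree $\Delta$ has long been a test case for the coupling method. Jerrum~\cite{Jerrum} proved rapid mixing of the Glauber dynamics for $q>2\Delta$. For large girth and degree, Dyer and Frieze~\cite{DF} lowered the ratio to about $1.763$, and Molloy~\cite{Molloy} lowered it to
\[
  \alpha_*\approx1.489,\qquad\text{the unique positive solution of}\quad\alpha=2-e^{-1/\alpha}.
\]
These proofs use Markovian couplings. Hayes and Vigoda~\cite{HV03} then reached every ratio above $1$ with a non-Markovian coupling. To our knowledge, it was open whether a better Markovian coupling could do the same. We prove that none passes $\alpha_*$.

\paragraph*{Challenges of lower bounds}
A coupling may update different sites in the two runs, and it may pass through states with many disagreements in order to reach more favorable ones. It may also steer the disagreements toward places where they do little damage. We address the first two points with test functions whose laws depend on one run at a time. For the third, we show that such places are too rare in a random coloring to hold the disagreements.

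\paragraph*{Extensions}
Some logics can advance one run alone, or draw samples ahead of time~\cite{ABDG,Clutch}. Our lower bounds allow one-sided steps and joint coupling of long blocks of steps. They also constrain path coupling with any weights, and coupling from the past.

\subsubsection*{Contributions and outline.}
After the preliminaries (\S\ref{sec:prelim}), the paper contains the following results.
\begin{itemize}
\item A criterion that excludes efficient couplings for single-site chains (\S\ref{sec:criterion}).
\item An exponential lower bound for the Sherrington--Kirkpatrick model (\S\ref{sec:sk}).
\item The main result, Theorem~\ref{thm:main}: the threshold for colorings is $\alpha_*$ (\S\ref{sec:col}).
\item Consequences for contracting metrics and perfect sampling (\S\ref{sec:ext}).
\end{itemize}
Earlier work is discussed in \S\ref{sec:related}. The appendices prove two lemmas used in \S\ref{sec:col}.

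\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Single-site chains}
Let $V$ be a set of $n$ \emph{sites}, $Q$ a finite set, and $\Omega\subseteq Q^V$. A \emph{single-site chain} is a Markov kernel $P$ on $\Omega$ whose transitions change at most one site. We write $D(x,y)$ for the set of sites where $x$ and $y$ differ, and $d(x,y)=|D(x,y)|$. The bracket $[\cdot]$ denotes an indicator. The \emph{flow} at site $u$ is the vector $\varphi_u(z)\in\mathbb{R}^Q$ with entries
\[
  \varphi_u(z)(c)=\Pr[Z_1(u)=c\mid Z_0=z]-[z(u)=c].
\]
These entries sum to zero. For a zero-sum vector $\nu$, put $\|\nu\|=\frac12\sum_c|\nu(c)|$. Then $|\langle f,\nu\rangle|\le\|\nu\|$ for all $f\colon Q\to[0,1]$, and the indicator of $\{c:\nu(c)>0\}$ attains equality. We measure how quickly flows vary by
\[
  \omega(b)=\max\Bigl\{\sum_{u\in V}\|\varphi_u(z)-\varphi_u(z')\| : z,z'\in\Omega,\ d(z,z')\le b\Bigr\}.
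\]

\subsection{The calculus}
A \emph{relational expectation} $\Exp$ assigns a value in $[0,\infty]$ to each pair of states. The operator $\rpe(c,\Exp)$ of~\cite{ABHKKM} is defined by induction on the program $c$. Assignments act by substitution, and sequencing acts by composition. A sampling takes the infimum of the expected value over all couplings of the two draws. A loop takes a least fixed point, with value $\infty$ where the two guards differ. The operator is monotone. It is also \emph{sound}: $\rpe(c,\Exp)$ is at least the infimum of $\EE[\Exp]$ over all couplings of the two outputs of $c$.

\section{Lower bounds for compositional couplings}\label{sec:criterion}

\subsection{What the calculus computes}
Consider the program
\[
  \mathbf{run}(z,K):\qquad k\leftarrow0;\ \mathbf{while}\ k<K\ \mathbf{do}\ (\mathit{bd};\ k\leftarrow k+1).
\]
The body $\mathit{bd}$ updates $z$ according to $P$ and leaves $k$ and $K$ unchanged. Both runs receive the same $K$. For $\Exp\colon\Omega^2\to[0,\infty)$, define
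\[
  (\Kop\Exp)(x,y)=\min\{\EE_\mu[\Exp]:\mu\text{ couples }P(x,\cdot)\text{ and }P(y,\cdot)\}.
\]

\begin{proposition}\label{prop:calc}
We have $\rpe(\mathbf{run},\Exp)\ge\Kop^K\Exp$. Equality holds if $\mathit{bd}$ has the form $s\rand S;\ z\leftarrow\mathsf{step}(z,s)$ for a fixed distribution $S$.
\end{proposition}
\begin{proof}
On pairs of states with equal counters, the fixed-point equation determines the value of the loop by downward induction on $k$. The value at $k=K$ is $\Exp$. By soundness and monotonicity, each earlier iteration contributes at least one application of $\Kop$.

For the special body, the infimum ranges over couplings of the two seeds. Every coupling of the outcomes arises from one of these: draw the outcomes, then draw each seed conditionally on its outcome.
\end{proof}

Let $m_K=\Kop^K[x\ne y]$. The calculus bounds the total variation distance by choosing $\Exp\ge\rho\cdot[x\ne y]$ with $\rho>0$ and returning $\rpe(\mathbf{run},\Exp)/\rho$. By Proposition~\ref{prop:calc}, every such bound is at least $m_K$, whichever invariants are used. Gluing two couplings along a common marginal shows that $\Kop$ preserves the triangle inequality. Thus $m_K$ is a pseudometric. It is non-increasing in $K$, since $m_1\le m_0$ and $\Kop$ is monotone.

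\subsection{Causal couplings}

\begin{definition}
A \emph{$b$-causal coupling} builds two runs of length $K$, from $x$ and $y$, in rounds. In each round it inspects the history, which may include auxiliary randomness. It chooses integers $0\le k_1,k_2\le b$, not both zero and not exceeding the numbers of remaining steps. It then extends the runs by $k_1$ and $k_2$ steps, using any coupling of the two laws of these segments. The coupling is \emph{Markovian} if $k_1=k_2=1$ in every round.
\end{definition}

By backward induction, $m_K(x,y)$ is the minimum of $\Pr[X_K\ne Y_K]$ over Markovian couplings.

In any causal coupling, $(X_t)_{t\le K}$ has the law of the chain. To see this, fix a path $(x_t)_{t\le K}$, and let $t_j$ be the length of the first run after $j$ rounds. Then
\[
  [X_t=x_t\text{ for all }t\le t_j]\cdot\prod_{t>t_j}P(x_{t-1},x_t)
\]
is a martingale in $j$. Comparing its initial and final expectations gives the claim.

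\subsection{A criterion for failure}
For $D=D(x,y)$ and $k_1,k_2\ge0$, define the \emph{net damage}
\[
  \Lambda(x,y;k_1,k_2)=\sum_{u\notin D}\|k_1\varphi_u(x)-k_2\varphi_u(y)\|
  +\sum_{v\in D}\bigl(k_1\varphi_v(x)-k_2\varphi_v(y)\bigr)(x(v)).
\]
The first sum is the damage. The second sum is non-positive and accounts for healing.

\begin{theorem}[Damage criterion]\label{thm:crit}
Let $\cT\subseteq\Omega$ and $\delta,\gamma,b>0$, with $b\le\delta n/2$ and $\omega(b)\le\gamma$. Suppose that
\begin{equation}\label{eq:damage}
  \Lambda(x,y;k_1,k_2)\ge2\gamma(k_1+k_2)
\end{equation}
for all $k_1,k_2\ge0$, $x\in\cT$ and $y\in\Omega$ with $\delta n\le d(x,y)\le3\delta n$. Then every $b$-causal coupling started at distance at least $2\delta n$ satisfies
\[
  \Pr[d(X_K,Y_K)<\delta n]\le(2K+1)e^{-\gamma\delta n}+\Pr[X_t\notin\cT\text{ for some }t\le K].
\]
\end{theorem}
\begin{proof}
Consider a round that starts from a pair $(x,y)$ as in the hypothesis and ends at $(X',Y')$. For $v\in D$, let $f_v$ be the indicator of $\{x(v)\}$. For $u\notin D$, let $f_u$ be the indicator of the set where $k_1\varphi_u(x)-k_2\varphi_u(y)$ is positive. Put
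\[
  F(z)=\sum_uf_u(z(u)),\qquad\dot F(z)=(PF-F)(z)=\sum_u\langle f_u,\varphi_u(z)\rangle.
\]
The function $F$ is $1$-Lipschitz for $d$, and
\[
  F(x)-F(y)=d(x,y),\qquad k_1\dot F(x)-k_2\dot F(y)=\Lambda.
\]

During the round, each run stays within distance $b$ of its starting point. Hence $\dot F$ stays within $\gamma$ of its starting value. Each step changes $F$ by at most $1$. Applying Hoeffding's lemma at each step, under the law of one run alone, gives
\begin{align*}
  \EE\,e^{-2\gamma(F(X')-F(x))}&\le\exp\bigl(k_1(-2\gamma\dot F(x)+4\gamma^2)\bigr),\\
  \EE\,e^{2\gamma(F(Y')-F(y))}&\le\exp\bigl(k_2(2\gamma\dot F(y)+4\gamma^2)\bigr).
\end{align*}
Now $d(X',Y')\ge F(X')-F(Y')$. So for any coupling, Cauchy--Schwarz yields
\[
  \EE\,e^{-\gamma d(X',Y')}\le e^{-\gamma d(x,y)}\,e^{-\gamma\Lambda+2\gamma^2(k_1+k_2)}\le e^{-\gamma d(x,y)}.
\]

Stop the process after the first round that ends with $d<\delta n$ or with the first run outside $\cT$; if $X_0\notin\cT$, stop at once. A round that starts with $d>3\delta n$ ends with $d\ge2\delta n$. Thus every round before stopping increases the conditional expectation of $e^{-\gamma d}$ by at most $e^{-2\gamma\delta n}$. There are at most $2K$ rounds, so the stopped value has expectation at most $(2K+1)e^{-2\gamma\delta n}$. Markov's inequality completes the proof.
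\end{proof}

\section{Warmup Example: A Spin Glass}\label{sec:sk}

\subsection{Background}
Let $J$ be a symmetric $n\times n$ matrix with zero diagonal and independent $N(0,1/n)$ entries above the diagonal. The Sherrington--Kirkpatrick measure on $\{\pm1\}^n$ is proportional to $\exp(\frac\beta2\langle z,Jz\rangle)$. Its Glauber dynamics picks a uniform site $u$ and flips it with probability
\[
  r_u(z)=\frac1{1+e^{2z(u)h_u(z)}},\qquad\text{where }h(z)=\beta Jz.
\]
For $\beta<1/4$, with high probability over $J$, it mixes in $O(n\log n)$ steps~\cite{EKZ,AJKPV}.

\subsection{Verifying the criterion}

\begin{theorem}\label{thm:sk}
For every $\beta>0$ there is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$ over $J$. For all $K\le e^{cn}$, every $cn$-causal coupling started at distance at least $n/4$ satisfies $\Pr[d(X_K,Y_K)<cn]\le e^{-cn}$.
\end{theorem}
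\begin{proof}
With probability $1-e^{-\Omega(n)}$, the operator norm of $J$ is at most $3$. Then, for every $z$ and $H$, at most $9\beta^2n/H^2$ sites have $|h_u(z)|>H$. As functions of $h_u$, the quantities $r_u$ and $\log r_u$ are Lipschitz with constants $1/2$ and $2$. In particular, Cauchy--Schwarz gives $\omega(b)\le2b/n+3\beta\sqrt{b/n}$.

Choose $H$ with $9\beta^2/H^2\le1/8$. Let $c_1>0$ be the minimum of $|\partial r_u/\partial h_u|$ on $[-H-1,H+1]$, and put $\kappa=c_1/8$. Choose $H'$ with $9\beta^2/H'^2\le\kappa/4$, and put $c_2=1/(1+e^{2H'})$. The constant $\delta$ will be small in terms of these choices.

Fix the vector $x-y$, with support $D$ and $\delta n\le|D|\le3\delta n$. The differences $\xi_u=h_u(x)-h_u(y)$, for $u\notin D$, are independent $N(0,\sigma^2)$ variables with $\sigma=2\beta\sqrt{|D|/n}\le1/3$. By Hoeffding's inequality, except with probability $e^{-\Omega(\kappa^2n)}$:
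\begin{itemize}
\item at least $n/4$ of them satisfy $\sigma\le|\xi_u|\le3\sigma$;
\item at least $\kappa n/2$ of them satisfy $|\xi_u|\le\kappa\sigma$.
\end{itemize}
There are $e^{O(\delta\log(1/\delta))n}$ choices of $x-y$. For small $\delta$, both statements therefore hold for all choices at once, with probability $1-e^{-\Omega(n)}$.

The damage is symmetric in the two runs, so assume $k_2=(1-\varepsilon)k_1$ with $0\le\varepsilon\le1$. It then equals
\[
  \frac{k_1}n\sum_{u\notin D}|r_u(x)-(1-\varepsilon)r_u(y)|.
\]
If $\varepsilon\le c_1\sigma/2$, use the sites of the first kind with $|h_u(x)|\le H$. There are at least $n/8$ of them, and each summand is at least $c_1\sigma-\varepsilon\ge c_1\sigma/2$. Otherwise use the sites of the second kind with $|h_u(y)|\le H'$. There are at least $\kappa n/4$ of them, and each summand is at least $r_u(y)(\varepsilon-2\kappa\sigma)\ge c_1c_2\sigma/4$.

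The healing term is at least $-3\delta(k_1+k_2)$. Hence $\Lambda\ge(c_3\sqrt\delta-3\delta)(k_1+k_2)$, where $c_3>0$ does not depend on $\delta$. For small $\delta$, this gives \eqref{eq:damage} with $\gamma=\delta$ and $\cT=\Omega$. Apply Theorem~\ref{thm:crit} with $b=cn$ and $c$ small enough.
\end{proof}

\section{Example: Graph Colorings}\label{sec:col}

\subsection{Background and main result}
Let $G$ be a $\Delta$-regular graph on $V$, with neighborhoods $N(v)$. Fix $\alpha>1$ and put $q=\lceil\alpha\Delta\rceil$. Let $\Omega$ be the set of proper $q$-colorings and $\pi$ the uniform distribution on $\Omega$. Write $A_z(v)$ for the set of colors that $z$ does not use on $N(v)$, and $a_z(v)=|A_z(v)|$. The \emph{Glauber dynamics} has the body
\[
  (v,c)\rand U(V\times Q);\qquad z\leftarrow\mathsf{step}(z,v,c),
\]
where $\mathsf{step}$ recolors $v$ with $c$ if $c\in A_z(v)$, and otherwise does nothing. Proposition~\ref{prop:calc} shows that the best total variation bound of the calculus is exactly $m_K$.

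This chain, or its heat-bath variant, is known to mix in $O(n\log n)$ steps in each of the following cases:
\begin{itemize}
\item[(M1)] the girth is at least $11$ and $\Delta\ge C(\alpha)\log n$~\cite{HV03};
\item[(M2)] $\Delta\ge3$ and $q\ge\Delta+3$ are fixed, and the girth is at least $g(\Delta,q)$~\cite{CLMM};
\item[(M3)] $\alpha>\alpha_*$, $\Delta\ge\Delta_0(\alpha)$, and the girth is at least $7$~\cite{DFHV}.
\end{itemize}
Both variants are reversible and positive semidefinite. Their off-diagonal transition probabilities differ by a factor of at most $\alpha/(\alpha-1)$. So in each case our chain has spectral gap $\Omega(1/(n\log n))$. Since $|\Omega|\le q^n$, for large $n$ it comes within total variation distance $n^{-2}$ of $\pi$, from any start, in $T\le n^3/2$ steps. This is the only consequence we use.

For $D\subseteq V$, call a pair $(v,u)$ with $v\in D$ and $u\in N(v)$ \emph{private} if $u\notin D$ and $v$ is the only neighbor of $u$ in $D$. Call $G$ \emph{expanding} if, whenever $n/\Delta^2\le|D|\le3n/\Delta^2$, all but at most $\sqrt\Delta\,|D|$ of these pairs are private.

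\begin{theorem}[Threshold]\label{thm:main}
For every $\alpha>1$ with $\alpha\ne\alpha_*$, there are constants $C,g,\Delta_0$ such that the following holds for every $\Delta$-regular graph $G$ with $\Delta\ge\Delta_0$ and girth at least $g$.
\begin{enumerate}
\item[(a)] Let $\alpha<\alpha_*$, let $G$ be expanding, and suppose $L=n/\Delta^C\ge2$. For every coloring $y$ and all but a fraction $e^{-L}$ of colorings $x$, for all $K\le e^L$, every $(n/\Delta^3)$-causal coupling from $(x,y)$ satisfies
\[
  \Pr[d(X_K,Y_K)<n/\Delta^2]\le e^{-L}.
\]
In particular, $m_K(x,y)\ge1-e^{-L}$.
\item[(b)] Let $\alpha>\alpha_*$ and $\Delta\ge C\log n$. Then $m_K(x,y)\le1/n$ for all $x,y$ and all $K\ge n^3$.
\end{enumerate}
\end{theorem}

The expansion hypothesis is typical; see Appendix~\ref{app:exp} for the proof.

\begin{lemma}\label{lem:exp}
Fix $g$, and let $\Delta=n^{o(1)}$ be at least a sufficiently large absolute constant. As $n\to\infty$ with $n\Delta$ even, a uniformly random $\Delta$-regular graph of girth at least $g$ is expanding with probability $1-o(1)$.
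\end{lemma}

Combining these statements with (M1) and (M2) gives the following.

\begin{corollary}
Fix $\alpha>1$. For almost all $\Delta$-regular graphs of sufficiently large fixed girth:
\begin{enumerate}
\item If $\Delta=\lceil\log^2n\rceil$, the chain mixes within $n^3$ steps. The calculus proves this when $\alpha>\alpha_*$. When $\alpha<\alpha_*$, its bound is $1-o(1)$ on almost all pairs of inputs, up to $K=\exp(n/\log^{O(1)}n)$.
\item If $\alpha<\alpha_*$ and $\Delta$ is a large constant, the chain mixes within $n^3$ steps. The bound of the calculus is $1-o(1)$ on almost all pairs of inputs, up to $K=e^{\Omega(n)}$.
\end{enumerate}
Here the required girth depends on $\alpha$ in the first case, and on $\alpha$ and $\Delta$ in the second.
\end{corollary}

\subsection{Local statistics}
Put $p=e^{-1/\alpha}$. Given a coloring $z$, a vertex $v$ and colors $c\ne c'$, call $u\in N(v)$ \emph{exposed} if at least one of $c,c'$ is absent from $N(u)\setminus\{v\}$. Let $e_z(v;c,c')$ be the number of exposed neighbors. Call $v$ \emph{$\eta$-typical} in $z$ if
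\[
  |a_z(v)-\alpha p\Delta|\le\eta\Delta\quad\text{and}\quad|e_z(v;c,c')-(2p-p^2)\Delta|\le\eta\Delta\quad\text{for all }c\ne c'.
\]
An isolated disagreement at $v$ heals at a rate proportional to $a_z(v)$, and spreads at a rate proportional to $e_z$. The typical rates balance when $\alpha p=2p-p^2$, that is, at $\alpha_*$. The difference $2-p-\alpha$ is strictly decreasing in $\alpha$.

The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:typ}
For $\alpha>1$ and $\eta>0$ there are $R\ge3$, $\Delta_0$ and $c_0>0$ with the following property. Let $\Delta\ge\Delta_0$, let the girth exceed $2R$, and let $z\sim\pi$.
\begin{enumerate}
\item[(i)] Given the colors of all vertices at distance at least $R$ from $v$, the probability that $v$ is not $\eta$-typical is at most $e^{-c_0\Delta}$.
\item[(ii)] If $L=n/\Delta^{2R+6}\ge1$, then more than $n/\Delta^3$ vertices fail to be $\eta$-typical with probability at most $e^{-4L}$.
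\end{enumerate}
\end{lemma}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Define $\eta>0$ by $6\eta=p(2-p-\alpha)$. Take $R$ from Lemma~\ref{lem:typ}, and put $g=2R+1$ and $C=2R+6$. We apply Theorem~\ref{thm:crit} with
\[
  \delta=\Delta^{-2},\qquad\gamma=\eta\delta/4,\qquad b=n/\Delta^3.
\]
The set $\cT$ consists of the colorings with at most $n/\Delta^3$ vertices that are not $\eta$-typical. Throughout, $\Delta$ is large in terms of $\alpha$. In particular, $q\le2\Delta$ and $b\le\delta n/2$.

\emph{Variation of flows.} The update rule defines flows on all of $Q^V$. Changing the color of $w$ changes $\varphi_w$ by at most $2/n$ in norm. At each neighbor of $w$, it alters the availability of at most two colors, which changes the flow by at most $2/(nq)$. Hence $\omega(b)\le4b/n\le\gamma$.

\emph{Net damage.} Let $x\in\cT$ and $y\in\Omega$, with $\delta n\le|D|\le3\delta n$. Put $k=\max(k_1,k_2)$ and $k'=\min(k_1,k_2)$. Let $B$ count the private pairs $(v,u)$ such that $u$ is exposed in $x$ for the colors $x(v),y(v)$.

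For such a pair, $x$ and $y$ agree on $u$ and on $N(u)\setminus\{v\}$. If $y(v)$ is absent from $N(u)\setminus\{v\}$, then it lies in $A_x(u)\setminus A_y(u)$. It also differs from $x(u)=y(u)$, because $y$ is proper. The corresponding entry of $k_1\varphi_u(x)-k_2\varphi_u(y)$ is therefore $k_1/(nq)$. Symmetrically, if $x(v)$ is absent, its entry is $-k_2/(nq)$. So $u$ contributes at least $k'/(nq)$ to the damage. Distinct private pairs have distinct vertices $u$.

At least $n/2$ vertices lie outside $D$ and have no neighbor in $D$. At each of them the two flows are equal, with norm at least $(q-\Delta-1)/(nq)$. Together they contribute at least
\[
  (k-k')\frac{q-\Delta-1}{2q}\ \ge\ (k-k')\,3\delta\ \ge\ (k-k')\frac B{nq}.
\]
The damage is thus at least $kB/(nq)$.

For $v\in D$, we have $\varphi_v(x)(x(v))=-(a_x(v)-1)/(nq)$ and $\varphi_v(y)(x(v))\le1/(nq)$. Using expansion for the second inequality below,
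\[
  \Lambda\ge\frac k{nq}\Bigl(B-\sum_{v\in D}a_x(v)\Bigr)
  \ge\frac k{nq}\sum_{v\in D}\Bigl(e_x(v;x(v),y(v))-a_x(v)-\sqrt\Delta\Bigr).
\]
At a typical vertex, $e_x-a_x\ge4\eta\Delta$. At any vertex, $e_x-a_x\ge-2\Delta$. At most $n/\Delta^3\le|D|/\Delta$ vertices are not typical. The last sum is therefore at least $2\eta\Delta|D|$. This gives $\Lambda\ge k\eta\delta\ge2\gamma(k_1+k_2)$, which is \eqref{eq:damage}.

\emph{Starting states.} Let $\chi(x)$ be the probability that the chain from $x$ visits $\Omega\setminus\cT$ within $e^L$ steps. By stationarity and Lemma~\ref{lem:typ}(ii), $\EE_\pi\chi\le2e^{-3L}$. Hence $\chi(x)\le e^{-L}/2$ outside a set of $\pi$-measure at most $4e^{-2L}$.

Under $\pi$, given all other colors, a vertex agrees with $y$ with probability at most $1/(q-\Delta)$. Thus $d(x,y)<n/2$ has probability at most $2^n(q-\Delta)^{-n/2}\le e^{-n}$. These two exceptional sets have total measure at most $e^{-L}$.

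Finally, $\gamma\delta n\ge4L$. For every remaining $x$, Theorem~\ref{thm:crit} gives the bound $3e^{-3L}+e^{-L}/2\le e^{-L}$.
\end{proof}

\subsection{Above the threshold}
We use Jerrum's coupling~\cite{Jerrum} and Molloy's count of exposed neighbors~\cite{Molloy}. Following an idea of Hayes and Vigoda~\cite{HV06}, we keep one run stationary.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $\eta>0$ so small that
\[
  r_+=(2p-p^2+2\eta)\frac\Delta q\quad<\quad r_-=(\alpha p-2\eta)\frac\Delta q.
\]
Take $g\ge7$ large enough for Lemma~\ref{lem:typ}.

Draw $X_0$ from $\pi$, and obtain $Y_0$ from $X_0$ by one step of the chain. At each later step, both runs select the same vertex $u$. Their proposed colors are matched by a bijection of $Q$. It fixes each color in $A_X(u)\cap A_Y(u)$, and it matches $A_X(u)\setminus A_Y(u)$ with $A_Y(u)\setminus A_X(u)$ as far as their sizes allow.

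Suppose that all vertices are $\eta$-typical in $X$ and that $1\le|D|\le\eta\Delta$. Each $v\in D$ has at least $a_X(v)-|D|$ colors available in both runs. So the distance decreases by one with probability at least $r_-|D|/n$.

A vertex $u\notin D$ becomes a disagreement with probability at most
\[
  \frac1{nq}\max\bigl(|A_X(u)\setminus A_Y(u)|,\ |A_Y(u)\setminus A_X(u)|\bigr).
\]
The maximum is at most the number of neighbors of $u$ in $D$. If $v$ is the only such neighbor, it vanishes unless $u$ is exposed for $X(v),Y(v)$. Since $G$ has no $4$-cycle, each $v\in D$ has fewer than $|D|$ neighbors adjacent to another vertex of $D$. So the distance increases by one with probability at most $r_+|D|/n$.

Put $\rho=r_-/r_+>1$ and $d_t=d(X_t,Y_t)$. Stop when $X_t$ has a vertex that is not typical, or when $d_t>\eta\Delta$. Until then, both $\rho^{d_t}$ and $(1-(r_--r_+)/n)^{-t}d_t$ are supermartingales. As $X_t$ is stationary, Lemma~\ref{lem:typ}(i) gives, for $t=n^2$,
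\[
  \EE\,m_t(X_0,Y_0)\le(t+1)ne^{-c_0\Delta}+\rho^{1-\eta\Delta}+e^{-(r_--r_+)n}\le n^{-5}.
\]
The last inequality holds when $C$ and $\Delta_0$ are large.

Now take $T\le n^3/2$ from (M3), and let $Z_0,\dots,Z_T$ be a stationary run. The triangle inequality gives $\EE\,m_t(Z_0,Z_T)\le Tn^{-5}$. The law of $(Z_0,Z_T)$ is within $n^{-2}$ of $\pi\otimes\pi$ in total variation. Independent runs of length $T$ from any $x$ and $y$ end within $2n^{-2}$ of $\pi\otimes\pi$. Since $m_t\le1$,
\[
  m_{T+t}(x,y)=(\Kop^Tm_t)(x,y)\le3n^{-2}+Tn^{-5}\le1/n.
\]
The claim follows because $m_K$ is non-increasing.
\end{proof}

\section{Extensions: Metrics and Perfect Sampling}\label{sec:ext}

Path coupling~\cite{BD} proves mixing by finding a metric that contracts in one step. Coupling from the past~\cite{PW} represents the chain by independent random maps and composes them until the result is constant. Both techniques are subject to the lower bound.

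\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:main}(a), and let $K=\lfloor e^L\rfloor$.
\begin{enumerate}
\item Suppose $[x\ne y]\le\Exp(x,y)\le M$ for all $x,y$, and $\Kop\Exp\le(1-\kappa)\Exp$. Then $\kappa\le\log(2M)/K$.
\item For every representation of the Glauber dynamics by random maps, the composition of $K$ maps is constant with probability at most $e^{-L}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $x,y$ as in Theorem~\ref{thm:main}(a). For the first claim,
\[
  \tfrac12\le m_K(x,y)\le(\Kop^K\Exp)(x,y)\le e^{-\kappa K}M.
\]
For the second, applying the same maps to $x$ and $y$ is a Markovian coupling. The law of the composition is the same forward and backward in time.
\end{proof}

At constant degree, a metric that contracts at an inverse polynomial rate must therefore have a doubly exponential ratio between its largest and smallest nonzero distances. The same argument applies to the spin glass, by Theorem~\ref{thm:sk}.

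\section{Related work}\label{sec:related}

\textit{Limits of Markovian couplings.}
The closest earlier result is due to Kumar and Ramesh~\cite{KR}. They construct bipartite graphs on which every Markovian coupling of the Jerrum--Sinclair matching chain takes exponential time. The idea of forcing the distance between the runs to drift upward is theirs. Our results concern spin systems and almost all instances, allow asynchronous blocks, and locate the threshold. Burdzy and Kendall~\cite{BK} compare Markovian coupling rates with spectral gaps. In physics, the growth of disagreements under particular couplings is known as damage spreading~\cite{DW}. Chanal and Krauth~\cite{CK} study it as an obstacle to perfect sampling.

\smallskip\noindent
\textit{Sampling colorings.}
The constant $\alpha_*$ and the statistics that define it come from Molloy~\cite{Molloy}. Hayes~\cite{Hayes} proves local uniformity estimates for the dynamics, and Jonasson~\cite{Jonasson} proves uniqueness of the Gibbs measure on trees. Lemma~\ref{lem:typ} is a static estimate of the same kind. We prove it because we need uniformity over boundary conditions. Part (b) of Theorem~\ref{thm:main} recasts the known upper-bound arguments in the calculus. The new direction is part (a).

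\smallskip\noindent
\textit{Relational verification.}
Chen, van Breugel and Worrell~\cite{CBW} characterize bisimilarity distances by optimal couplings, and Proposition~\ref{prop:calc} is a finite-horizon statement of that type. The complexity of causal distances is studied in~\cite{Causal}. The core rules of the logic of Barthe et al.~\cite{BEGHS} embed in $\rpe$~\cite{ABHKKM}, so our lower bounds apply to them. Other logics obtain completeness by reducing relational claims to expectations of single runs~\cite{ABDG,BGWZ}. Proofs of that kind need not construct causal couplings, and our results do not restrict them.

\section{Conclusion}

For the Glauber dynamics on colorings of high-girth expanders of polylogarithmic degree, compositional coupling proofs stop at $\alpha_*$, while rapid mixing continues to every ratio above $1$. Below $\alpha_*$, a coupling proof at constant degree must treat a linear number of steps together.

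Our positive result assumes $\Delta\ge C\log n$. At constant degree we have proved only the negative half; Dyer et al.~\cite{DFHV} establish rapid mixing there for $\alpha>\alpha_*$. The critical case $\alpha=\alpha_*$ remains open. So do the thresholds for chains that recolor several vertices at once, and the question whether graphs with short cycles force a larger constant.

\appendix

\section{Local statistics: Omitted details}\label{app:local}

Constants in $O(\cdot)$ depend only on $\alpha$, and $\avg$ denotes the average over colors.

\begin{lemma}\label{lem:tree}
For $\alpha>1$ and $\varepsilon>0$ there are $h_0$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$, and color the leaves of a complete $(\Delta-1)$-ary tree of height at least $h_0$ arbitrarily. In a uniform proper extension, the root takes each color with probability between $(1-\varepsilon)/q$ and $(1+\varepsilon)/q$.
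\end{lemma}
\begin{proof}
For an internal vertex $w$, let $r_w(c)/q$ be the probability of color $c$ at $w$ in a uniform extension on the subtree of $w$. Then $\avg r_w=1$. At least $q-\Delta$ colors are always available, so $r_w\le M:=\alpha/(\alpha-1)$.

If $w$ has height at least $2$, then $r_w(c)$ is proportional to $\prod_i(1-r_i(c)/q)$, where $i$ ranges over the children of $w$. Let $s$ be the mean of the vectors $r_i$, and put $\theta=(\Delta-1)/q\le1/\alpha$. Expanding the logarithm gives
\begin{equation}\label{eq:rec}
  r_w=(1+O(1/\Delta))\,\frac{e^{-\theta(s-1)}}Z,\qquad Z=\avg e^{-\theta(s-1)}.
\end{equation}
Here $1\le Z\le e$, by Jensen's inequality and $s\ge0$. So at heights at least $2$, all values $r_w(c)$ lie in a compact subinterval of $(0,\infty)$ depending only on $\alpha$.

Let $\psi(t)=(t-1)\log t$. This function is convex, is Lipschitz on compact subsets of $(0,\infty)$, and satisfies $(t-1)^2\le M\psi(t)$ on $(0,M]$. For $t>0$ we have $|1-e^{-(t-1)}|\le|\log t|$. Indeed, $\log t-1+e^{-(t-1)}$ is non-decreasing and vanishes at $t=1$. As $\theta\le1$, it follows that
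\begin{equation}\label{eq:contract}
  \psi\bigl(e^{-\theta(t-1)}\bigr)=\theta(t-1)\bigl(1-e^{-\theta(t-1)}\bigr)\le\theta\,\psi(t).
\end{equation}
Put $\xi=\theta(s-1)$. Since $\avg\xi=0$ and $\avg(e^{-\xi}/Z)=1$,
\begin{equation}\label{eq:normal}
  \avg\psi(e^{-\xi}/Z)=-Z^{-1}\avg(\xi e^{-\xi})=Z^{-1}\avg\psi(e^{-\xi}).
\end{equation}

Let $I_h$ and $S_h$ be the suprema of $\avg\psi(r_w)$ and $\max_c\psi(r_w(c))$ over all leaf colorings, for $w$ of height $h\ge2$. Equations \eqref{eq:rec}--\eqref{eq:normal} and convexity give
\[
  I_{h+1}\le I_h/\alpha+O(1/\Delta).
\]
Moreover, for $w$ of height $h+1$, we have $Z-1=O(\avg(s-1)^2)=O(I_h)$. So \eqref{eq:rec} and \eqref{eq:contract} give
\[
  S_{h+1}\le S_h/\alpha+O(I_h+1/\Delta).
\]
As $I_2,S_2=O(1)$, we obtain $S_h=O(h\alpha^{-h}+1/\Delta)$. Finally, $(r_w(c)-1)^2\le MS_h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typ}]
(i) Choose $\varepsilon$ small in terms of $\alpha$ and $\eta$, and put $R=h_0+2$. Condition on the colors at distance at least $R$ from $v$, and also on $z(v)$. By the girth assumption, the branches rooted at the neighbors of $v$ are independent trees.

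By Lemma~\ref{lem:tree}, each $u\in N(v)$ takes each color other than $z(v)$ with probability $(1+O(\varepsilon'))/q$, where $\varepsilon'=\varepsilon+1/\Delta$. Given $z(u)$, its children are independent, and the same estimate holds for each color other than $z(u)$. Therefore
\[
  \EE\,a_z(v)=(\alpha p+O(\varepsilon'))\Delta.
\]
Fix $c\ne c'$. The event $z(u)\in\{c,c'\}$ has probability $O(1/\Delta)$. Outside it, each of the two colors is absent from the children of $u$ with probability $p+O(\varepsilon')$, and both are absent with probability $p^2+O(\varepsilon')$. Hence
\[
  \EE\,e_z(v;c,c')=(2p-p^2+O(\varepsilon'))\Delta.
\]
We may assume that both error terms are at most $\eta\Delta/2$.

Each of these counts changes by at most $1$ when one of the $\Delta$ branches changes. McDiarmid's inequality and a union bound show that $v$ fails to be typical with probability at most $2(q^2+1)e^{-\eta^2\Delta/2}$. This is at most $e^{-c_0\Delta}$ for $c_0=\eta^2/4$ and large $\Delta$.

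(ii) Partition $V$ greedily into at most $W=\Delta^{2R+1}$ classes, so that vertices in one class are at distance more than $2R$. Typicality of a vertex depends only on the colors within distance $2$ of it. By (i) and successive conditioning, any $j$ given vertices of one class all fail to be typical with probability at most $e^{-c_0\Delta j}$.

If more than $n/\Delta^3$ vertices fail, then some class contains at least $j=\lceil n/(\Delta^3W)\rceil\ge\Delta^2L$ of them. For large $\Delta$, this has probability at most
\[
  W\binom nje^{-c_0\Delta j}\le W\bigl(e\Delta^3We^{-c_0\Delta}\bigr)^j\le We^{-\Delta^2L}\le e^{-4L}.\qedhere
\]
\end{proof}

\section{Expansion: Omitted details}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Give each vertex $\Delta$ half-edges, and match all half-edges uniformly at random. Fix $D$ of size $s$, with $n/\Delta^2\le s\le3n/\Delta^2$. Reveal the partners of the half-edges of $D$ one at a time, skipping half-edges that are already matched. Call a step a \emph{collision} if the partner belongs to a vertex of $D$ or to a vertex reached earlier.

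There are at most $\Delta s$ steps. Given the past, each is a collision with probability at most $(\Delta+1)s/(n-2s)\le12/\Delta$. The number of non-private pairs is at most twice the number of collisions. So, for large $\Delta$, the set $D$ violates expansion with probability at most
\[
  \bigl(24e/\sqrt\Delta\bigr)^{\sqrt\Delta\,s/2}\le e^{-\sqrt\Delta\,s/2}.
\]
There are at most $(e\Delta^2)^s$ sets of size $s$. Summing over $s$ shows that expansion fails with probability at most $e^{-n/\Delta^2}$.

For $\Delta=o(n^{1/3})$, the matching yields a simple graph with probability $\exp(-(\Delta^2-1)/4+o(1))$~\cite{McKay}. Conditionally on this event, the graph is uniform. We may assume $g\ge4$. When $(\Delta-1)^{2g-1}=o(n)$, a uniform $\Delta$-regular graph has girth at least $g$ with probability
\[
  \exp\Bigl(-\sum_{r=3}^{g-1}\frac{(\Delta-1)^r}{2r}+o(1)\Bigr)
\]
by~\cite{MWW}. Conditioning on both events multiplies the failure probability by $e^{O(\Delta^g)}$. Since $\Delta^g=n^{o(1)}$ and $n/\Delta^2=n^{1-o(1)}$, the result tends to zero.
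\end{proof}

\end{document}
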